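# Fisher Zeros of the Gaussian Unitary Ensemble: Limiting Density at All Times and the Quenched Spectral Form Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting distribution of the complex zeros of $Z(z)=\operatorname{tr}e^{-zH}$, where $H$ is an $N\times N$ GUE matrix. For heights $T\to\infty$ in arbitrary relation to $N$, there are $(2/\pi+o(1))T$ zeros up to height $T$, and we find the law of their real parts. It is a point mass before the dip time of the spectral form factor. Its distribution function is $\frac12(1+\coth4\beta-1/4\beta)$ on the ramp and $\frac12(1+I_2(4\beta)/I_1(4\beta))$ on the plateau, and a single formula covers both crossovers. We also obtain the density and the local statistics at all inverse temperatures $o(N^{2/3})$, a range that is sharp. At low temperature on the ramp the zeros converge to the determinantal process with the Bergman kernel. Past the dip time, the quenched and annealed logarithms of the form factor differ asymptotically by Euler's constant.

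## 1. Introduction

Let $H$ be an $N\times N$ Hermitian matrix with density proportional to $\exp(-\frac N2\operatorname{tr}H^2)$. Its eigenvalues $\lambda_1<\dots<\lambda_N$ have the limiting density $\rho(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$. The partition function at complex inverse temperature is
$$Z(z)=\sum_{j=1}^Ne^{-z\lambda_j},\qquad z=\beta+it.$$
Its zeros are the *Fisher zeros* of $H$, and $|Z(\beta+it)|^2$ is the *spectral form factor* at time $t$.

The mean of the form factor decays until the dip time $t\asymp\sqrt N$, grows along a ramp, and reaches a plateau at $t=2N$ [2]. A single sample does not follow its mean [11]. It has deep, narrow spikes, which Bunin, Foini and Kurchan [3] traced to nearby Fisher zeros. Charamis, Kulkarni, Kurchan and Foini [4] argued that the zeros fill the region where the fluctuations of $Z$ exceed its mean. They also argued that at high temperature $\log|Z|^2$ has Gumbel fluctuations and a mean within a constant of $\log\mathbb E|Z|^2$. These arguments are heuristic and numerical.

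For independent energy levels, the distribution of Fisher zeros was predicted by Derrida [6] and proved by Kabluchko and Klimovsky [7]. We solve the corresponding problem for the GUE.

### 1.1. The distribution of the zeros

For $t>0$ put
$$A=A_{N,t}=\frac{N}{2\sqrt\pi\,t^{3/2}},\qquad v_{N,t}(\beta)=\int_{-2}^2e^{-2\beta x}\min\Big(\frac t{2\pi},N\rho(x)\Big)dx .$$
Let $g$ be a standard complex Gaussian variable, and let $\zeta$ be independent of $g$ and uniform on the unit circle. Define
$$F_{N,t}(\beta)=\mathbb E\log\Big|A\,(e^{2\beta}+\zeta e^{-2\beta})+\sqrt{v_{N,t}(\beta)}\,g\Big| .$$
This is a smooth convex function of $\beta$, and $F_{N,t}''$ has total mass $4$ (Lemma 2.2). The first theorem identifies $F''_{N,t}(\beta)/2\pi$ as the density of zeros.

**Theorem 1.1 (Distribution of the zeros).** *Let $T=T_N\to\infty$ at any rate. For every bounded continuous function $h$,*
$$\frac1T\Bigg[\sum_{\substack{Z(z)=0\\0<\operatorname{Im}z\le T}}h(\operatorname{Re}z)-\frac1{2\pi}\int_0^T\!\!\int_{\mathbb R}h(\beta)F_{N,t}''(\beta)\,d\beta\,dt\Bigg]\longrightarrow0$$
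*in probability. In particular, the number of zeros with $0<\operatorname{Im}z\le T$, divided by $T$, tends to $2/\pi$ in probability.*

The formula simplifies in each of the three regimes of the form factor. Below, $I_\nu$ is the modified Bessel function.

**Corollary 1.2 (Slope, ramp and plateau).** *Among the zeros with $T<\operatorname{Im}z\le2T$, the proportion with $\operatorname{Re}z\le\beta$ converges in probability, for every $\beta\ne0$, to*

1. *$\mathbf 1_{\{\beta>0\}}$, if $T\to\infty$ and $T/\sqrt N\to0$;*
2. *$\dfrac12\Big(1+\coth4\beta-\dfrac1{4\beta}\Big)$, if $T/\sqrt N\to\infty$ and $T/N\to0$;*
3. *$\dfrac12\Big(1+\dfrac{I_2(4\beta)}{I_1(4\beta)}\Big)$, if $T\ge2N$.*

The profile in (2) is, after scaling, the radial profile of the zeros of Kac polynomials near the unit circle [12].

### 1.2. Short windows and low temperatures

The same density is valid in short time windows and far from the imaginary axis. We call a scale $b=b_N$ *admissible* in the following two cases.

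- *Bulk case:* $b=1$. We put $U=\mathbb R$, $J=(0,4)$ and $\rho_*(\xi)=\frac1{2\pi}\sqrt{\xi(4-\xi)}$.
- *Edge case:* $b\to\infty$ and $b=o(N^{2/3})$. We put $U=J=(0,\infty)$ and $\rho_*(\xi)=\frac1\pi\sqrt\xi$.

Negative inverse temperatures are covered by the symmetry $H\mapsto-H$.

**Theorem 1.3 (Self-averaging and freezing).** *Let $b$ be admissible, and let $T/b\to\infty$ and $L/b\to\infty$.*

1. *For every $p\in U$,*
$$\mathbb E\Big|\frac1L\int_T^{T+L}\big(\log|Z(bp+it)|-F_{N,t}(bp)\big)\,dt\Big|\to0 .$$
2. *For every continuous $h$ with compact support in $U$,*
$$\mathbb E\Bigg|\sum_{\substack{Z(z)=0\\T<\operatorname{Im}z\le T+L}}h\Big(\frac{\operatorname{Re}z}b\Big)-\frac1{2\pi}\int_T^{T+L}\!\!\!\int h\Big(\frac\beta b\Big)F_{N,t}''(\beta)\,d\beta\,dt\Bigg|=o\Big(\frac Lb\Big).$$
3. *If $\beta/N^{2/3}\to\infty$, then $\sup_{\operatorname{Re}z\ge\beta}|e^{z\lambda_1}Z(z)-1|\to0$ in probability. In particular, with probability tending to one there is no zero in $\operatorname{Re}z\ge\beta$.*

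For $1\ll\beta\ll N^{2/3}$, part (2) and formula (5.1) below give the following densities. The two boundary curves meet at $\beta\asymp t\asymp N^{2/3}$.

| Range of times | Zeros per unit area |
|---|---|
| $\beta\ll t\ll N^{1/2}\beta^{1/4}$ | $o(\beta^{-2})$ |
| $N^{1/2}\beta^{1/4}\ll t\ll N\beta^{-1/2}$ | $1/(4\pi\beta^2)$ |
| $t\gg N\beta^{-1/2}$ | $3/(8\pi\beta^2)$ |

### 1.3. Local statistics and the quenched form factor

For $\tau\in[0,\infty]$ define a function on $J$ by
$$\omega_0=\frac1{2\pi},\qquad\omega_\tau=\frac{\min(\tau/2\pi,\rho_*)}{\min(\tau,1)}\quad(\tau>0).$$
Let $G_\tau$ be the centered, circularly symmetric Gaussian analytic function on $\mathcal D=\{w:\operatorname{Re}w\in U\}$ with covariance
$$\mathbb E\,G_\tau(w)\overline{G_\tau(w')}=\int_Je^{-(w+\overline{w'})\xi}\,\omega_\tau(\xi)\,d\xi .\tag{1.1}$$

**Theorem 1.4 (Local statistics).** *Let $b$ be admissible. Suppose that $t/(N^{1/2}b^{1/4})\to\infty$ and $t\sqrt b/N\to\tau\in[0,\infty]$. Then the zeros of $w\mapsto Z(it+bw)$ in $\mathcal D$ converge in distribution to the zeros of $G_\tau$. In the edge case with $\tau=0$, the limit is the determinantal process on the right half-plane with kernel $\pi^{-1}(w+\overline{w'})^{-2}$.*

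**Theorem 1.5 (Quenched form factor).** *Let $\beta=o(N^{2/3})$ be real, and suppose that $t/\big(N^{1/2}(1+|\beta|)^{1/4}\big)\to\infty$. At $z=\beta+it$ we have $\mathbb E|Z|^2\sim v_{N,t}(\beta)$, and $Z/\sqrt{v_{N,t}(\beta)}$ converges in distribution to $g$. Moreover,*
$$\mathbb E\log|Z|^2-\log\mathbb E|Z|^2\to-\gamma,\qquad\operatorname{Var}\log|Z|^2\to\frac{\pi^2}6,$$
*where $\gamma$ is Euler's constant.*

We do not treat the critical window $\beta\asymp N^{2/3}$, or ensembles other than the GUE.

### 1.4. Ideas of the proofs

The zero-counting measure is $\frac1{2\pi}\Delta\log|Z|$. It is therefore enough to know time averages of $\log|Z|$ with error $o(1)$. Near a given time, $Z$ is close in law to its mean plus a stationary Gaussian function whose correlations decay. This determines the time average, provided that very small values of $Z$ contribute little.

That proviso must hold uniformly in $t$, which may be arbitrarily large compared with $N$. We combine two small-ball bounds. The determinantal structure gives one of the right order, with an error that is exponentially small in the variance. Moving a single eigenvalue gives a crude bound that holds at every scale.

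To account for all zeros, we compare with Jensen's formula on a large disk. The zeros already found near the imaginary axis exhaust the upper bound that the formula provides, so few can lie elsewhere.

### 1.5. Related work

The ramp and plateau of the mean form factor are due to Brézin and Hikami [2]. Cipolloni, Erdős and Schröder [5] proved form factor asymptotics for Wigner matrices at intermediate times. Our Gaussian limit is an application of Soshnikov's theorem [13], and the determinantal description in Theorem 1.4 comes from Peres and Virág [10].

We use Gaussian approximation and logarithmic integrability to control an averaged logarithm, and then differentiate to count zeros. This is the method applied to random polynomials by Yakir [14] and Kawada [8]. There the integrability comes from independent coefficients. Here the coefficients all equal one and the frequencies are strongly dependent, and Section 4 supplies the required estimate.

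### 1.6. Organization

Section 2 contains the kernel estimates. Section 3 proves the Gaussian limit and Theorem 1.4. Section 4 proves logarithmic integrability and Theorem 1.5. Section 5 proves parts (1) and (2) of Theorem 1.3. Section 6 proves part (3), Theorem 1.1 and Corollary 1.2.

Zeros are counted with multiplicity. Positive constants $C,c$ may depend on fixed compact sets of parameters, and estimates are asserted for large $N$.

## 2. Preliminaries

We first recall the standard facts about the GUE that we need. We then rescale the spectrum so that the bulk and edge cases can be treated together.

### 2.1. The Hermite kernel

Let $\psi_j$ be the orthonormal Hermite functions for the weight $e^{-Nx^2/2}$. They satisfy
$$-\psi_j''=\big(N(j+\tfrac12)-\tfrac14N^2x^2\big)\psi_j.\tag{2.1}$$
The unordered eigenvalues have density $\frac1{N!}\det[\psi_{j-1}(x_i)]^2$. They form a determinantal process with the projection kernel $K(x,y)=\sum_{j<N}\psi_j(x)\psi_j(y)$. Moreover, $N^{2/3}(\lambda_1+2,\lambda_2+2)$ converges in distribution to a pair of almost surely distinct points, and $\|H\|\to2$ in probability. See [1, Chapters 3 and 4].

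Put $\psi=\psi_N$ and $\chi=\psi_N'/N$. The Christoffel–Darboux formula and (2.1) give
$$K(x,y)=\frac{\psi(x)\chi(y)-\chi(x)\psi(y)}{x-y}-\frac12\psi(x)\psi(y),\qquad K(x,x)=N\chi^2+N\Big(1-\frac{x^2}4\Big)\psi^2.\tag{2.2}$$
Let $d(x)=\big||x|-2\big|+N^{-2/3}$ and $W(x)=\exp(-cN(|x|-2)_+^{3/2})$. We use the following form of the uniform Plancherel–Rotach asymptotics [9]. On the whole line,
$$|\psi|\le Cd^{-1/4}W,\qquad|\chi|\le Cd^{1/4}W.\tag{2.3}$$
For $x=2\cos\theta$ with $0<\theta<\pi$ and $2-|x|\ge N^{-2/3}$,
$$\psi(x)=\frac{\cos\alpha+O(N^{-1}d^{-3/2})}{\sqrt{\pi\sin\theta}},\qquad\chi(x)=\sqrt{\frac{\sin\theta}\pi}\,\big(\sin\alpha+O(N^{-1}d^{-3/2})\big),\tag{2.4}$$
where $\alpha(x)=\pi N\int_x^2\rho+\theta/2-\pi/4$. Inserting (2.4) into (2.2) where it applies, and (2.3) elsewhere, we obtain
$$|K(x,x)-N\rho(x)|\le CW/d,\qquad K(x,x)\le CNd^{1/2}W.\tag{2.5}$$

### 2.2. Scaling

Let $b$ be admissible and $t>0$. We use the variables $\xi=b(x+2)$ and $\eta=b(y+2)$, and the parameters
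$$\Lambda=Nb^{-3/2},\qquad s=t/b,\qquad M=\min(s,\Lambda),\qquad\sigma^2=A^2+M.$$
Thus $\Lambda\to\infty$ and $A^2=\Lambda^2/(4\pi s^3)$. Considering $s\le\sqrt\Lambda$ and $s>\sqrt\Lambda$ separately shows that
$$\sigma^2\ge c\sqrt\Lambda.\tag{2.6}$$

The points $\xi_j=b(\lambda_j+2)$ have the kernel $k(\xi,\eta)=K(x,y)/b=\sum_{j<N}\varphi_j(\xi)\varphi_j(\eta)$, where $\varphi_j(\xi)=b^{-1/2}\psi_j(x)$. Put
$$k_0=k+\tfrac12\varphi_N\otimes\varphi_N,\qquad\rho_b(\xi)=\tfrac1{2\pi}\sqrt{\big(\xi(4-\xi/b)\big)_+},\qquad\delta(\xi)=\operatorname{dist}(\xi,\{0,4b\})+\Lambda^{-2/3}.$$
Then $\rho_b\to\rho_*$ on $J$. In the new variable $W=\exp(-c\Lambda\operatorname{dist}(\xi,[0,4b])^{3/2})$, and (2.5) becomes
$$|k(\xi,\xi)-\Lambda\rho_b(\xi)|\le CW/\delta,\qquad k(\xi,\xi)\le C\Lambda\delta^{1/2}W.\tag{2.7}$$

**Lemma 2.1 (Kernel estimates).** *For $r\ge1$ and all real $\xi$,*
$$\int\min\big(1,r^2(\xi-\eta)^2\big)k_0(\xi,\eta)^2\,d\eta\le Cr\big(1+\delta(\xi)^{-1/2}\big)W(\xi).\tag{2.8}$$
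*For $\xi,\eta$ in a compact subset of $J$,*
$$k_0(\xi,\eta)=\frac{\sin\big(\pi\Lambda\int_\eta^\xi\rho_b\big)}{\pi(\xi-\eta)}+O\Big(\min\Big(\Lambda,\ 1+\frac1{\Lambda|\xi-\eta|}\Big)\Big),\tag{2.9}$$
*and the same holds for $k$.*

*Proof.* Write $u=\xi-\eta$. By (2.2) and (2.3),
$$u^2k_0(\xi,\eta)^2\le C\Big(\sqrt{\delta(\eta)/\delta(\xi)}+\sqrt{\delta(\xi)/\delta(\eta)}\Big)W(\xi).$$
We integrate this against $\min(u^{-2},r^2)$. Since $\delta$ is $1$-Lipschitz, the first square root is at most $1+|u|^{1/2}\delta(\xi)^{-1/2}$. It contributes at most $C(r+r^{1/2}\delta(\xi)^{-1/2})$.

The second square root is bounded where $\delta(\eta)\ge\delta(\xi)/2$. On the remaining set $|u|\ge\delta(\xi)/2$, and its integral there is at most $C\delta(\xi)$. Its total contribution is at most $Cr+C\delta(\xi)\min(\delta(\xi)^{-2},r^2)\le Cr$. This proves (2.8).

On a compact subset of $J$ we have $d\asymp1/b$, so the errors in (2.4) are $O(1/\Lambda)$. Both $\theta$ and $\log\sin\theta$ are Lipschitz functions of $\xi$ there. Hence
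$$uk_0(\xi,\eta)=\pi^{-1}\sin\Big(\pi\Lambda\int_\eta^\xi\rho_b\Big)+O(\Lambda^{-1}+|u|).$$
On the same set $\varphi_N=O(1)$, and $k(\xi,\eta)^2\le k(\xi,\xi)k(\eta,\eta)\le C\Lambda^2$. This gives (2.9). ∎

### 2.3. Two facts about logarithms

**Lemma 2.2 (The predicted density).** *The function $F_{N,t}$ is convex and $\int F''_{N,t}=4$. For $B\ge2$ we have $\int_{|\beta|>B}F''_{N,t}\le C(\log B)/B$, uniformly in $N$ and $t$.*

*Proof.* Let $\mathcal G(z)=\int e^{-zx}\min(t/2\pi,N\rho(x))^{1/2}\,dB_x$, where $B_x$ is a standard complex Brownian motion. Let $\zeta'$ be an independent copy of $\zeta$. By rotation invariance,
$$F_{N,t}(\operatorname{Re}z)=\mathbb E\log|A(\zeta'e^{2z}+\zeta e^{-2z})+\mathcal G(z)|.$$
The right side is subharmonic, so $F_{N,t}$ is convex.

The sub-mean value inequality gives
$$F_{N,t}(\beta)\ge\max\big(\log A+2|\beta|,\ \tfrac12\log v_{N,t}(\beta)-\tfrac\gamma2\big),$$
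and concavity of the logarithm gives $F_{N,t}(\beta)\le\frac12\log(2A^2\cosh4\beta+v_{N,t}(\beta))$. With $b=1$, the ratio $v_{N,t}(\beta)/(Me^{4|\beta|})$ lies between $c(1+|\beta|)^{-3/2}$ and $C$. Therefore
$$\big|F_{N,t}(\beta)-2|\beta|-\log\sigma\big|\le C\log(2+|\beta|).$$
By convexity, $F_{N,t}'(\pm\infty)=\pm2$ and $|F_{N,t}'(\pm B)\mp2|\le C(\log B)/B$. ∎

**Lemma 2.3 (Logarithms of analytic functions).** *For each compact $Q\subset\mathcal D$ there are a compact $Q'\subset\mathcal D$ and a constant $C$ with the following property. Let $f$ be analytic on $\mathcal D$ and let $\Gamma\subset Q$ be a segment. Then $\int_\Gamma\big|\log|f|\big|$ and the number of zeros of $f$ in $Q$ are both at most*
$$C\big(\log^+\sup\nolimits_{Q'}|f|+\log^-|f(1)|\big).$$
*Moreover, $f\mapsto\int_\Gamma\log|f|$ is continuous at every $f\not\equiv0$ under locally uniform convergence.*

*Proof.* Let $Q'$ be a closed disk in $\mathcal D$ whose interior contains $Q$ and $1$, and let $S=\max(1,\sup_{Q'}|f|)$. By the Poisson–Jensen formula, $\log(S/|f|)$ is a nonnegative harmonic function plus a sum of Green functions, one for each zero.

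The integral over $\Gamma$ of each of these terms is at most $C$ times its value at $1$. This follows from Harnack's inequality and the integrability of the logarithm. Each zero in $Q$ contributes at least $c$ to the value at $1$. This proves both bounds. For continuity, factor out the zeros near $\Gamma$, which converge by Hurwitz's theorem. ∎

## 3. The Gaussian limit

We study $Z$ near time $t$ through the random analytic function
$$Y(w)=e^{-2z}Z(z)=\sum_jf_w(\xi_j),\qquad z=it+bw,\qquad f_w(\xi)=e^{-(w+is)\xi}.$$
Call a sequence $(N,b,t)$ *regular* if $b$ is admissible, $s\to\infty$, and the limits
$$\tau=\lim s/\Lambda\in[0,\infty],\qquad a=\lim A/\sigma\in[0,1],\qquad\iota=\lim(-ie^{-4it})$$
exist. In the edge case we set $\iota=0$ instead. Every sequence with $b$ admissible and $s\to\infty$ has a regular subsequence. In Sections 3 and 4 we work along a regular sequence.

### 3.1. Mean and covariance

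**Lemma 3.1 (Mean).** *Locally uniformly on $\mathcal D$, $\ \sigma^{-1}e^{3\pi i/4}\,\mathbb EY(w)\to a(1+\iota e^{-4w})$.*

*Proof.* By (2.7),
$$\mathbb EY(w)=Ne^{-2z}\int e^{-zx}\rho(x)\,dx+O(\log\Lambda),$$
and the error is $o(\sigma)$ by (2.6). The integral equals $I_1(2z)/z$. By the large-argument expansion of $I_1$ near the positive imaginary axis, the main term is
$$\frac{N}{2\sqrt\pi\,z^{3/2}}\big(1-ie^{-4z}+o(1)\big).$$
Here $z^{3/2}\sim e^{3\pi i/4}t^{3/2}$, and in the edge case $e^{-4z}\to0$. ∎

**Lemma 3.2 (Covariance).** *Put $Y^\circ=Y-\mathbb EY$. Then $\mathbb E|Y^\circ(w)|^2\le CM$ locally uniformly on $\mathcal D$. For fixed $w,w'\in\mathcal D$, the quantity $M^{-1}\mathbb EY^\circ(w)\overline{Y^\circ(w')}$ converges to (1.1), and $M^{-1}\mathbb EY^\circ(w)Y^\circ(w')\to0$.*

*Proof.* Put $D_w(\xi,\eta)=(f_w(\xi)-f_w(\eta))k(\xi,\eta)$. Since $k$ is a projection kernel, the two covariances are $\frac12\iint D_w\overline{D_{w'}}$ and $\frac12\iint D_wD_{w'}$.

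*Separating the oscillation.* We have
$$D_w=f_w(\xi)\big(1-e^{is(\xi-\eta)}\big)k_0+e^{-is\eta}\big(e^{-w\xi}-e^{-w\eta}\big)k_0-\tfrac12\big(f_w(\xi)-f_w(\eta)\big)\varphi_N(\xi)\varphi_N(\eta).$$
The last term is $O(1)$ in $L^2(\mathbb R^2)$ by (2.3). So is the middle term, by (2.8) with $r=1$ and the bound
$$|e^{-w\xi}-e^{-w\eta}|^2\le C\min(1,(\xi-\eta)^2)\big(|e^{-w\xi}|^2+|e^{-w\eta}|^2\big).$$

For the first term, let $q_1(y)=|1-e^{iy}|^2$, $q_2(y)=(1-e^{iy})^2$, and
$$V_m(\xi)=\frac1{2M}\int q_m(su)\,k_0(\xi,\xi-u)^2\,du\qquad(m=1,2).$$
These functions satisfy
$$|V_m|\le C(\delta^{1/2}+\delta^{-1/2})W.\tag{3.1}$$
If $s\le\Lambda$, this follows from (2.8) with $r=s$. If $s>\Lambda$, it follows from (2.3), (2.7) and $\int k(\xi,\eta)^2d\eta=k(\xi,\xi)$.

The variance bound is now immediate. Since $M\to\infty$, the two normalized covariances are, up to $o(1)$,
$$\int e^{-(w+\overline{w'})\xi}V_1(\xi)\,d\xi\qquad\text{and}\qquad\int e^{-(w+w')\xi}e^{-2is\xi}V_2(\xi)\,d\xi.\tag{3.2}$$

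*Pointwise limits.* Fix $\xi\in J$ and $R\ge1$. By (2.8) with $r=M/R$, the range $|u|>R/M$ contributes $O(1/R)$ to $V_m(\xi)$. On the remaining range the error in (2.9) is $O(1)$ in $L^2(du)$. We may therefore replace $k_0$ by the main term of (2.9) at a cost $o(1)$.

Suppose that $\tau=0$, and substitute $y=su$. The phase of the sine has derivative of order $\Lambda/s\to\infty$ in $y$, and second derivative $O(\Lambda/s^2)$. The squared sine thus tends weakly to $\frac12$. Letting $R\to\infty$, we find
$$V_m(\xi)\to\frac1{4\pi^2}\int\frac{q_m(y)}{y^2}\,dy,$$
which equals $1/2\pi$ for $m=1$.

If $\tau>0$, the substitution $y=\Lambda u$ gives
$$V_m(\xi)\to\frac1{2\min(\tau,1)}\int q_m(\tau y)\frac{\sin^2(\pi\rho_*(\xi)y)}{\pi^2y^2}\,dy .$$
For $\tau=\infty$, the factor $q_m(\tau y)$ is replaced by the mean of $q_m$ over a period. The Fourier transform of $\sin^2(\pi\rho_*y)/(\pi y)^2$ at $\tau$ is $(\rho_*-\tau/2\pi)_+$. Hence $V_1\to\omega_\tau$ on $J$ in all cases, and $V_2$ also converges.

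*Conclusion.* By (3.1), the functions $V_m$ are uniformly bounded on compact subsets of $J$. By the same bound, the contribution to (3.2) from outside a large compact subset of $J$ is small in the limit. Thus $V_1$ and $V_2$ converge in $L^1$ with the exponential weights of (3.2). The first integral tends to (1.1). The second tends to zero by the Riemann–Lebesgue lemma. ∎

### 3.2. Convergence of the field

We use the following case of [13, Theorem 1]. Consider a sequence of determinantal processes with Hermitian kernels, and uniformly bounded real functions $f_N$ of compact support. Suppose that $\operatorname{Var}\sum f_N\to\infty$ and that $\mathbb E\sum|f_N|$ is bounded by a fixed power of this variance. Then the standardized sums $\sum f_N$ converge to a standard normal variable.

**Proposition 3.3 (Gaussian limit).** *In the topology of locally uniform convergence on $\mathcal D$, the function $\sigma^{-1}e^{3\pi i/4}Y$ converges in distribution to*
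$$Y_\infty(w)=a(1+\iota e^{-4w})+\sqrt{1-a^2}\,G_\tau(w).$$
*Moreover, $\mathbb E\sup_Q|Y|^2\le C\sigma^2$ for every compact $Q\subset\mathcal D$.*

*Proof.* Lemmas 3.1 and 3.2 give $\mathbb E|Y(w)|^2\le C\sigma^2$ locally uniformly. The sub-mean value inequality gives the bound on the supremum, and Montel's theorem gives tightness. If $a=1$, then $M=o(\sigma^2)$ and Lemma 3.1 identifies the limit.

Let $a<1$. Then $A^2\le CM$, which forces $\Lambda\le CM^2$. Let $f$ be a real linear combination of the real and imaginary parts of finitely many $f_w$. By (2.7), restricting $f$ to $[-1,4b+1]$ changes $\sum f(\xi_j)$ by $o(1)$ in $L^2$. The restricted function is uniformly bounded, and $\mathbb E\sum|f(\xi_j)|\le C\Lambda\le CM^2$.

By Lemma 3.2, $M^{-1}\operatorname{Var}\sum f(\xi_j)$ converges. If the limit is positive, Soshnikov's theorem applies, and otherwise the centered sum is $o(\sqrt M)$ in $L^2$. So $Y^\circ/\sqrt M$ converges to $G_\tau$ in finite-dimensional distributions. Finally, $M/\sigma^2\to1-a^2$, and $G_\tau$ is invariant in law under rotation. ∎

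*Proof of Theorem 1.4.* The hypotheses say that $s/\sqrt\Lambda\to\infty$ and $s/\Lambda\to\tau$. Thus $a=0$, and Proposition 3.3 and Hurwitz's theorem give the convergence of the zeros.

In the edge case with $\tau=0$, the covariance (1.1) is $1/(2\pi(w+\overline{w'}))$. A Möbius map onto the unit disk turns $G_0$ into a deterministic nonvanishing factor times a power series with independent standard complex Gaussian coefficients. The zeros of that series are determinantal with the Bergman kernel of the disk [10]. Mapping back gives the stated kernel. ∎

## 4. Logarithmic integrability

Convergence in distribution does not control the mean of $\log|Y|$, because the logarithm is unbounded near zero. We prove two small-ball estimates and combine them into an exponential tail bound. Throughout this section, $p$ lies in a compact subset of $U$.

**Lemma 4.1 (Small balls at the natural scale).** *For $\varepsilon>0$,*
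$$\mathbb P\big(|Y(p)|\le\varepsilon\sqrt M\big)\le C\varepsilon+Ce^{-cM}.$$

*Proof.* Let $\ell(\xi)=e^{-p\xi}\cos s\xi$, so that $\operatorname{Re}Y(p)=\sum\ell(\xi_j)$. Let $P$ be the projection with kernel $k$, and let $\mathsf U$ be multiplication by $e^{i\mu\ell}$. On the range of $P$ we have $\mathbb Ee^{i\mu\operatorname{Re}Y(p)}=\det(P\mathsf UP)$. Therefore
$$\big|\mathbb Ee^{i\mu\operatorname{Re}Y(p)}\big|^2=\det\big(P-P\mathsf U^*(1-P)\mathsf UP\big)\le e^{-D(\mu)^2},$$
where
$$D(\mu)^2=\|(1-P)\mathsf UP\|_{\rm HS}^2=\frac12\iint\big|e^{i\mu\ell(\xi)}-e^{i\mu\ell(\eta)}\big|^2k(\xi,\eta)^2\,d\xi\,d\eta.$$

We claim that $D(\mu)^2\ge cM$ for $|\mu|\ge1$. Fix $\xi\in[1,2]$, and let $\eta$ range over $I=[\xi+1/M,\xi+2/M]$. The phase in (2.9) has derivative of order $\Lambda\ge M$. Hence $|k(\xi,\eta)|\ge cM$ on at least three quarters of $I$.

Next, write $\ell'(\eta)=-e^{-p\eta}\sqrt{s^2+p^2}\,\sin(s\eta+\vartheta)$, and let $\kappa>0$ be small. Since $s|I|\ge1$, the part of $I$ where $|\sin(s\eta+\vartheta)|\le\kappa$ has measure at most $C\kappa|I|$. The rest consists of at most $Cs|I|$ intervals. On each of them $|\ell'|\ge c\kappa s$, and $\mu\ell$ varies by at most $C|\mu|$.

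In one such interval, the points with $|e^{i\mu\ell(\eta)}-e^{i\mu\ell(\xi)}|\le\kappa^2$ therefore have measure at most
$$C(|\mu|+1)\frac{\kappa^2}{|\mu|\kappa s}\le\frac{C\kappa}s.$$
For a sufficiently small fixed $\kappa$, the integrand defining $D(\mu)^2$ is thus at least $cM^2$ on half of $I$. Integrating over $\eta$ and $\xi$ proves the claim.

Since $D(n\mu)\le nD(\mu)$ for positive integers $n$, it follows that $D(\mu)^2\ge cM\min(1,\mu^2)$ for all $\mu$. Now apply Esseen's inequality
$$\mathbb P(|X|\le r)\le Cr\int_{|\mu|\le1/r}|\mathbb Ee^{i\mu X}|\,d\mu$$
with $X=\operatorname{Re}Y(p)$ and $r=\varepsilon\sqrt M$. ∎

The next bound loses a power of $\Lambda$. In the edge case it is important that no power of $N$ appears.

**Lemma 4.2 (Small balls at every scale).** *There is $c_0\in(0,1]$ such that $\mathbb P(|Y(p)|\le\varepsilon)\le C\Lambda^3\varepsilon^{c_0}$ for all $\varepsilon>0$.*

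*Proof.* We may assume that $\varepsilon$ is small. Put $R=\log(1/\varepsilon)/(2+2|p|)\ge1$ and $Q=[-R,R]$.

First, $Q$ contains none of the points $\xi_j$ with probability at most $Ce^{-cR}$. If $R\le8b$, this probability is at most $\exp(-\int_Qk(\xi,\xi)d\xi)$, and (2.7) on $[R/16,R/8]$ bounds the integral below by $c\Lambda R^{3/2}-C$. If $R>8b$, the probability is at most the expected number of points outside $Q$, and (2.7) applies again.

Now let $\Psi=(N!)^{-1/2}\det[\varphi_{j-1}(\xi_i)]$, so that $\Psi^2$ is the density of the unordered points. Fix $\xi'=(\xi_2,\dots,\xi_N)$. For $\xi_1\in Q$, the condition $|Y(p)|\le\varepsilon$ confines $e^{-is\xi_1}$ to an arc of length $C\varepsilon e^{|p|R}$. As $s\ge1$, it confines $\xi_1$ to a set of measure at most $CR\varepsilon e^{|p|R}\le CR\sqrt\varepsilon$. By symmetry,
$$\mathbb P\big(|Y(p)|\le\varepsilon,\ \text{some }\xi_j\in Q\big)\le CR\sqrt\varepsilon\cdot N\int\sup_{\xi_1\in Q}\Psi^2\,d\xi'.$$

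Use $\sup_Q\Psi^2\le2\int_Q(\Psi^2+(\partial_1\Psi)^2)\,d\xi_1$, and expand the determinant along its first row. The cofactors are orthogonal in $L^2(d\xi')$, with squared norm $(N-1)!$. This gives
$$N\int\sup_{\xi_1\in Q}\Psi^2\,d\xi'\le2\sum_{j<N}\int_Q(\varphi_j^2+\varphi_j'^2).$$

By (2.1), $-\varphi_j\varphi_j''\le\Lambda^2|\xi|\varphi_j^2$ for $j<N$. Let $\vartheta$ be a smooth cutoff that equals one on $Q$ and is supported in $[-R-1,R+1]$. The identity $\int\vartheta\varphi_j'^2=\frac12\int\vartheta''\varphi_j^2-\int\vartheta\varphi_j\varphi_j''$ and (2.7) bound the last sum by
$$C\Lambda^2R\int_{-R-1}^{R+1}k(\xi,\xi)\,d\xi\le C\Lambda^3R^3.$$
Altogether, $\mathbb P(|Y(p)|\le\varepsilon)\le C\Lambda^3R^4\sqrt\varepsilon+Ce^{-cR}$. ∎

**Proposition 4.3 (Logarithmic tails).** *Suppose that $p=1$ or that $a=0$. Then for $u\ge0$,*
$$\mathbb P\big(|Y(p)|\le\sigma e^{-u}\big)\le Ce^{-cu}.$$

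*Proof.* Denote the probability by $\Pi$, and put $r=\sigma/\sqrt M\ge1$. We may assume that $u$ exceeds a large constant. In both cases $\sigma^2\le C(M+|\mathbb EY(p)|^2)$; for $p=1$ this follows from Lemma 3.1. Thus $|\mathbb EY(p)|\ge c\sigma$ when $r$ is large, and Chebyshev's inequality gives $\Pi\le Cr^{-2}$.

If $M<\Lambda^{1/4}$, then $s=M$ and $r^2\ge c\Lambda^2/s^4\ge c\Lambda$. If $M\ge\Lambda^{1/4}$, Lemma 4.1 gives $\Pi\le Cre^{-u}+C/\Lambda$. Since $\min(re^{-u},r^{-2})\le e^{-2u/3}$, in either case
$$\Pi\le Ce^{-2u/3}+C/\Lambda.$$
As $\sigma\le C\Lambda$, Lemma 4.2 also gives $\Pi\le C\Lambda^4e^{-c_0u}$. It remains to note that $\min(\Lambda^{-1},\Lambda^4e^{-c_0u})\le e^{-c_0u/5}$. ∎

*Proof of Theorem 1.5.* By symmetry we may assume $\beta\ge0$. Passing to a subsequence, either $\beta$ converges or $\beta\to\infty$. In the first case take $b=1$ and $p=\beta$, and in the second take $b=\beta$ and $p=1$. We may assume that the sequence is regular, and the hypothesis on $t$ gives $a=0$.

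A change of variables gives
$$e^{-4bp}v_{N,t}(bp)=\int e^{-2p\xi}\min\Big(\frac s{2\pi},\Lambda\rho_b(\xi)\Big)d\xi\sim M\int_Je^{-2p\xi}\omega_\tau(\xi)\,d\xi.\tag{4.1}$$
The first two assertions follow from Lemmas 3.1 and 3.2 and Proposition 3.3. Here the covariances converge locally uniformly, being locally bounded and analytic in $(w,\overline{w'})$.

By Proposition 4.3 and Markov's inequality, $\log(|Z|^2/v_{N,t}(\beta))$ has uniformly exponential tails. Its moments therefore converge to those of $\log|g|^2$, which has mean $-\gamma$ and variance $\pi^2/6$. ∎

## 5. Time averages and zero counts

We cut a long time window into blocks of length $Rb$, where $R$ is large and fixed. On each block the Gaussian limit applies, and the average of the logarithm is already nearly deterministic. No independence between different blocks is needed.

### 5.1. Averages over one block

Fix $p\in U$. For a regular sequence put $\nu^2=(1-a^2)\int_Je^{-2p\xi}\omega_\tau$ and
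$$F_\infty(p)=\mathbb E\log\big|a(1+|\iota|\zeta e^{-4p})+\nu g\big|.$$
For nonnegative $\alpha,\alpha',\nu$, rotation invariance gives
$$\mathbb E\log|\alpha+\alpha'\zeta+\nu g|=\mathbb E\log\max(|\alpha+\alpha'\zeta|,\nu|g|).$$
This is continuous in $(\alpha,\alpha',\nu)$ away from the origin, since the logarithm on the right has a locally bounded second moment. By (4.1), for fixed $R$ and uniformly in $t'\in[t,t+Rb]$,
$$F_{N,t'}(bp)-2bp-\log\sigma\to F_\infty(p).\tag{5.1}$$

**Lemma 5.1 (Block averages).** *For $R\ge2$, with $C$ independent of $a,\iota,\tau$,*
$$\mathbb E\Big|\frac1R\int_0^R\log|Y_\infty(p+iy)|\,dy-F_\infty(p)\Big|\le C\sqrt{\frac{\log R}R}.$$

*Proof.* Put $X(y)=\log|Y_\infty(p+iy)|$. The function $\mathbb EX(y)$ has period $\pi/2$ and average $F_\infty(p)$. It is uniformly bounded above, and its average is uniformly bounded below. Hence $R^{-1}\int_0^R\mathbb EX=F_\infty(p)+O(1/R)$. This settles the case $a=1$, in which $X$ is deterministic.

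For $a<1$ we have $X(y)=\log\nu+\log|m_y+g_y|$, with $m_y$ deterministic and $g_y$ a standard complex Gaussian variable. The variance of $\log|m+g|$ is bounded uniformly in $m\in\mathbb C$.

The correlation of $g_y$ and $g_{y'}$ is the Fourier transform at $y-y'$ of the probability density proportional to $e^{-2p\xi}\omega_\tau(\xi)\mathbf 1_J$. The function $\omega_\tau$ is concave and lies between $\min(\rho_*,1/2\pi)$ and $\max(\rho_*,1/2\pi)$. So this density has uniformly bounded variation, and the correlation has modulus at most $C/(1+|y-y'|)$.

By Gebelein's inequality, the correlation of square-integrable functions of $g_y$ and $g_{y'}$ obeys the same bound. Thus $|\operatorname{Cov}(X(y),X(y'))|\le C/(1+|y-y'|)$, and the variance of the average is $O(R^{-1}\log R)$. ∎

### 5.2. Proof of Theorem 1.3, parts (1) and (2)

Apply Lemma 2.3 to $Y/\sigma$. Propositions 3.3 and 4.3 show that, for compact $Q\subset\mathcal D$ and segments $\Gamma\subset Q$,
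$$\mathbb E\Big(\int_\Gamma\big|\log|Y/\sigma|\big|\Big)^2\le C_Q,\qquad\mathbb E\,\#\{w\in Q:Y(w)=0\}\le C_Q.\tag{5.2}$$
These bounds hold uniformly over $t\ge T-b$, since any sequence of such times has a regular subsequence. For the same reason, the left side of (5.1) is bounded uniformly over these $t$ and over $p$ in a compact subset of $U$.

*Part (1).* Fix $R\ge2$, and put
$$\Delta_N(t)=\mathbb E\Big|\frac1{Rb}\int_t^{t+Rb}\big(\log|Z(bp+it')|-F_{N,t'}(bp)\big)dt'\Big|.$$
We have $\log|Z(bp+it+iby)|=2bp+\log|Y(p+iy)|$. Along a regular sequence, Proposition 3.3 and the continuity assertion of Lemma 2.3 show that the block average converges in distribution. By (5.1) and the uniform integrability in (5.2), $\Delta_N(t)$ converges to the left side of Lemma 5.1. Choosing $t$ to nearly maximize $\Delta_N$, we obtain
$$\limsup_{N\to\infty}\ \sup_{t\ge T}\Delta_N(t)\le C\sqrt{R^{-1}\log R}.$$
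Divide $[T,T+L]$ into blocks of length $Rb$. By (5.2), the incomplete block contributes $O_R(b/L)$ to the expectation in part (1). Letting $N\to\infty$ and then $R\to\infty$ proves that part.

*Part (2).* First let $h$ be smooth. Choose a smooth function $\vartheta$ with values in $[0,1]$ that equals one on $[T,T+L]$, is supported in $[T-b,T+L+b]$, and satisfies $|\vartheta''|\le Cb^{-2}$. Green's formula gives
$$2\pi\sum_{Z(z)=0}h\Big(\frac{\operatorname{Re}z}b\Big)\vartheta(\operatorname{Im}z)=\iint\log|Z(\beta+it)|\Big[\frac1{b^2}h''\Big(\frac\beta b\Big)\vartheta(t)+h\Big(\frac\beta b\Big)\vartheta''(t)\Big]d\beta\,dt.$$

Consider either of the two end intervals of length $b$. There we may subtract any affine function of $\beta$ from $\log|Z|$, because $h''$ annihilates affine functions and $\vartheta''$ integrates to zero over the interval. Subtract $2\beta+\log\sigma$, with $\sigma$ evaluated at the left endpoint. Then (5.2) shows that the end intervals contribute $O(1)$ in $L^1$ to each side.

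The remaining integral is
$$\frac1b\int h''(p)\int_T^{T+L}\log|Z(bp+it)|\,dt\,dp .$$
By part (1) and dominated convergence in $p$, we may replace $\log|Z(bp+it)|$ by $F_{N,t}(bp)$ with an error $o(L/b)$ in $L^1$. Two integrations by parts in $p$ give the assertion.

For continuous $h$, approximate uniformly by smooth functions supported in a fixed compact set $Q\subset U$. The expected number of zeros in the window with $\operatorname{Re}z/b\in Q$ is $O(L/b)$ by (5.2). The corresponding mass of $F_{N,t}''\,d\beta\,dt$ is also $O(L/b)$, by the smooth case. So the approximation error is negligible. ∎

## 6. All zeros up to a given height

Theorem 1.3 counts zeros whose real parts lie in a prescribed range. To prove Theorem 1.1 we must show that almost no zeros have large real part. We first confine the zeros of height at most $T$ to a disk of radius $O(T)$, and then apply Jensen's formula.

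### 6.1. The lowest eigenvalues

Put $S(\beta)=\sum_je^{-\beta(\lambda_j-\lambda_1)}\ge1$. For fixed $c>0$, the bound (2.5) gives $\mathbb E\sum_je^{-cN^{2/3}(\lambda_j+2)}=O(1)$. Since $N^{2/3}(\lambda_1+2)$ is tight,
$$S(cN^{2/3})\ \text{is tight.}\tag{6.1}$$

*Proof of Theorem 1.3(3).* For $\operatorname{Re}z\ge\beta\ge N^{2/3}$,
$$|e^{z\lambda_1}Z(z)-1|\le S(\beta)-1\le e^{-(\beta-N^{2/3})(\lambda_2-\lambda_1)}S(N^{2/3}).$$
The right side tends to zero in probability, because $N^{2/3}(\lambda_2-\lambda_1)$ has an almost surely positive limit in distribution. ∎

**Lemma 6.1 (Confinement).** *If $T\to\infty$ and $D\to\infty$, then with probability tending to one $Z$ has no zero with $|\operatorname{Im}z|\le T$ and $|\operatorname{Re}z|\ge DT$.*

*Proof.* Put $\beta=DT/2$. We first show that $S(\beta)/S(2\beta)$ is tight. It suffices to consider subsequences on which either $\beta\ge cN^{2/3}$ or $\beta=o(N^{2/3})$. In the first case, tightness follows from (6.1) and the monotonicity of $S$.

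In the second case take $b=\beta$, and let $p\in\{1,2\}$. By (2.7), the sum $\sum_je^{-p\xi_j}$ has mean asymptotic to $\Lambda\int_Je^{-p\xi}\rho_*$. Its variance is at most $\int e^{-2p\xi}k(\xi,\xi)\,d\xi=O(\Lambda)$. Also $\xi_1\to0$ in probability. Hence $S(\beta)/S(2\beta)\to2^{3/2}$ in probability.

The function $\log S$ is convex and decreasing. For $z=\beta'+it$ with $\beta'\ge2\beta$ and $|t|\le T$, the inequality $|e^{iy}-1|\le|y|$ therefore gives
$$\Big|\frac{e^{z\lambda_1}Z(z)}{S(\beta')}-1\Big|\le-|t|\,(\log S)'(\beta')\le\frac T\beta\log\frac{S(\beta)}{S(2\beta)}.$$
The right side does not depend on $z$, and it tends to zero in probability. The left half-plane is handled by symmetry. ∎

### 6.2. Proofs of Theorem 1.1 and Corollary 1.2

*Proof of Theorem 1.1.* We write $o_P(r)$ for a quantity whose ratio to $r$ tends to zero in probability. Let $n(u)$ be the number of zeros in $|z|\le u$, and let $n_B(u)$ count those among them with $|\operatorname{Re}z|\le B$.

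Since $Z(0)=N$ and $|Z(z)|\le Ne^{\|H\||\operatorname{Re}z|}$, Jensen's formula gives
$$\int_0^r\frac{n(u)}u\,du\le\frac2\pi\|H\|\,r\qquad(r>0).\tag{6.2}$$

Fix $D>1$ and $B\ge4$, and put $r=4DT$. For fixed $y\in(0,1]$, apply Theorem 1.3(2) with $b=1$ to the window $[\sqrt T,yr-B]$. Use a test function between the indicators of $[-B/2,B/2]$ and $[-B,B]$. The zeros are symmetric under conjugation, so Lemma 2.2 gives
$$n_B(yr)\ge\Big(\frac4\pi-\varepsilon_B\Big)yr-o_P(r),\qquad\varepsilon_B=\frac{C\log B}B.$$
As $n_B$ is nondecreasing, applying this on a fine finite grid of values of $y$ yields
$$\int_0^r\frac{n_B(u)}u\,du\ge\Big(\frac4\pi-\varepsilon_B\Big)r-o_P(r).$$
Subtract this from (6.2), and recall that $\|H\|\to2$. Since $n-n_B$ is nondecreasing,
$$(n-n_B)(2DT)\,\log2\le4D\varepsilon_BT+o_P(T).\tag{6.3}$$

Lemma 6.1 holds however slowly $D$ grows. Hence, for a sufficiently large fixed $D$ and all large $N$, every zero with $|\operatorname{Im}z|\le T$ lies in $|z|\le2DT$, except on an event of arbitrarily small probability. Now choose $B$ large in (6.3). The zeros with $0<\operatorname{Im}z\le T$ and $|\operatorname{Re}z|>B$ then number at most an arbitrarily small multiple of $T$, with probability arbitrarily close to one.

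Lemma 2.2 gives the same bound for the predicted measure. We may therefore assume that $h$ has compact support. By (6.2) and Lemma 2.2, heights below $\sqrt T$ then contribute $o_P(T)$ to both terms of the theorem. The heights in $[\sqrt T,T]$ are covered by Theorem 1.3(2). ∎

*Proof of Corollary 1.2.* Let $t\in[T,2T]$. In case (1) we have $v_{N,t}(\beta)/A^2\to0$, and in cases (2) and (3) we have $A^2/v_{N,t}(\beta)\to0$. In case (2), $v_{N,t}(\beta)\sim t\sinh(4\beta)/(2\pi\beta)$. In case (3), $t/2\pi\ge N\rho$ everywhere, so $v_{N,t}(\beta)=NI_1(4\beta)/(2\beta)$.

Thus $F_{N,t}(\beta)-F_{N,t}(0)$ converges, uniformly in $t\in[T,2T]$, to
$$2|\beta|,\qquad\frac12\log\frac{\sinh4\beta}{4\beta},\qquad\frac12\log\frac{I_1(4\beta)}{2\beta}$$
in the three cases. By convexity, the derivatives converge at every $\beta\ne0$. The probability density $F_{N,t}''/4$ has distribution function $\frac12+\frac14F_{N,t}'$, and its limits are the three stated functions. Apply Theorem 1.1 at heights $T$ and $2T$ and subtract. ∎
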